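\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amscd,amssymb,hyperref}

\renewcommand{\phi}{\varphi}
\newcommand\A{\mathbb A}
\renewcommand\P{\mathbb P}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fr}{\mathfrak r}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\bG{{\mathbf G}}
\newcommand\bH{{\mathbf H}}
\newcommand\bP{{\mathbf P}}
\newcommand\bU{{\mathbf U}}
\newcommand\bx{{\mathbf x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
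\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title[Grothendieck--Serre via a universal group scheme]{A short proof of unramified Grothendieck--Serre for simply-connected isotropic group schemes via a universal group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Noetherian semilocal ring that is flat, with geometrically regular fibers, over a Dedekind domain. We give a short proof of Fedorov's theorem that generically trivial torsors over $R$ are trivial if the group scheme is simply-connected and has a strictly proper parabolic subgroup scheme. We move the torsor to a homogeneous space that classifies forms of the group, and then pull it back to a projective space over $R$. The argument uses no Bertini theorem and no finite covers to equate group schemes, and it treats all residue fields alike. Its geometric part applies to every reductive group scheme. Combined with a known theorem on torsors over $\P^1$, it also reproves the general unramified case, recently settled by Liu.
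\end{abstract}

\maketitle

\section{Introduction and main results}
\subsection{} The Grothendieck--Serre conjecture asserts that, over a regular semilocal ring, every generically trivial torsor under a reductive group scheme is trivial. For rings containing a field this is a theorem of Fedorov and Panin~\cite{FP,Pan}. For unramified rings of mixed characteristic it was proved for quasi-split group schemes in~\cite{Ces}, for simply-connected isotropic ones in~\cite{Fed}, for constant ones in~\cite{GL} (see also~\cite{PSconst}), and for totally isotropic ones in~\cite{CF}. A recent preprint of Liu~\cite{Liu} treats all reductive group schemes over such rings. Our aim is a simpler proof of the main theorem of~\cite{Fed}, which we now recall.

\begin{definition}
A parabolic subgroup scheme of a reductive group scheme $\bG$ is \emph{strictly proper\/} if it contains no nontrivial normal semisimple subgroup scheme of $\bG$.
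\end{definition}

\begin{theorem}[Fedorov]\label{th:Main}
Let $\cO$ be a semilocal Dedekind domain and let $\cO\to R$ be a flat homomorphism with geometrically regular fibers, where $R$ is Noetherian and semilocal. Suppose that a simply-connected reductive $R$-group scheme $\bG$ admits a strictly proper parabolic subgroup scheme. Then every $\bG$-torsor over $R$ that becomes trivial over the total ring of fractions of $R$ is trivial.
\end{theorem}

\subsection{Families over the projective line} Theorem~\ref{th:Main} follows at once from the next two statements: apply the second to the torsor given by the first, and restrict to the zero section.

\begin{theorem}\label{th:Family}
Let $R$ be as in Theorem~\ref{th:Main}, let $\bG$ be any reductive $R$-group scheme, and let $\cE$ be a $\bG$-torsor that becomes trivial over the total ring of fractions of $R$. Then there is a $\bG$-torsor over $\P^1_R$ that restricts to $\cE$ on the zero section and is trivial in a Zariski neighborhood of the infinity section.
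\end{theorem}

\begin{theorem}\label{th:Line}
Let $A$ be a Noetherian semilocal ring and let $\bG$ be a simply-connected reductive $A$-group scheme admitting a strictly proper parabolic subgroup scheme. If a $\bG$-torsor over $\P^1_A$ is trivial in a Zariski neighborhood of the infinity section, then it is trivial over $\A^1_A$.
\end{theorem}

The contribution of this paper is the proof of Theorem~\ref{th:Family}, given in Sections~\ref{sect:Universal}--\ref{sect:Curves}. Theorem~\ref{th:Line} is known. To keep the argument complete, we prove it in Section~\ref{sect:Line} by the method of~\cite{PSV}, \cite{FP}, and~\cite[Sect.~8]{Ces}.

Since Theorem~\ref{th:Family} has no isotropy hypothesis, we also recover the main theorem of~\cite{Liu}.

\begin{corollary}[Liu]\label{cor:Liu}
The conclusion of Theorem~\ref{th:Main} holds for every reductive $R$-group scheme.
\end{corollary}
\begin{proof}
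A torsor over $\P^1_R$ under a reductive $R$-group scheme has isomorphic restrictions to the zero and infinity sections, by~\cite[Thm.~3.5]{CF} (see also~\cite[Thm.~1.2]{PSline}). Apply this to the torsor of Theorem~\ref{th:Family}.
\end{proof}

The result just quoted is not used in the proof of Theorem~\ref{th:Main}.

\subsection{Earlier proofs and outline of the argument}
By Popescu's theorem, one may suppose that $\bG$ and $\cE$ are defined over a smooth affine $\cO$-scheme $X$, and that $R$ is a semilocal ring of $X$. The torsor is trivial away from a hypersurface $Y$.

\subsubsection{} Over a field, one fibers $X$ into curves so that $Y$ is finite over the base, makes $\bG$ constant along the curves by a finite \'etale cover, and descends the torsor to $\A^1_R$. The finiteness of $Y$ has to be preserved throughout. This requires compactifications, Bertini theorems, and extra constructions for finite residue fields.

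In mixed characteristic, finiteness is only available for subsets of codimension two, and the known proofs add a further layer to the same machinery. In~\cite{Fed} it is a unipotent chain of torsors defined outside such a subset. In~\cite{CF} the descent is performed twice, the first pass producing a family over a large open subset of $\P^1_R$. In~\cite{Liu} this family is transported to a relative surface, and a family over all of $\P^1_R$ is obtained from it by a dilation argument.

\subsubsection{} When $\bG$ comes from $\cO$ there is a more direct route, due to Panin and Stavrova~\cite{PSconst}; it is the closest precursor of our proof. A lemma of Lindel type moves $\cE$ to an open subset of $\P^d_\cO$. Generic triviality and purity extend it to the complement of a closed subset of codimension three. This subset has codimension at least two in each fiber, so a general line misses it (finite residue fields require another argument in loc.~cit.). The route is not available for general $\bG$, because the group scheme itself does not extend to $\P^d_\cO$.

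\subsubsection{} We remove this obstacle as follows.

(a) The group scheme $\bG$ is the restriction of a universal group scheme $\bG_M$ along an embedding of $X$ into a homogeneous space $M=\GL_n/\Gamma$ (Section~\ref{sect:Universal}).

(b) We apply Lindel's construction to the action morphism $\GL_n\times X\to M$. This moves $\cE$ to a $\bG_M$-torsor over an open subset of $\P^1_M$. The step is local, and quasi-finiteness is all it needs (Section~\ref{sect:Descent}).

(c) The group scheme $\bG_M$ becomes constant after pullback along an orbit map from $\GL_n$, and $\GL_n$ is open in a projective space. So we obtain a $\bG$-torsor over an open subset of $\P^N_R$. By homogeneity, the locus where it fails to extend is, locally over $R$ in the smooth topology, pulled back from $\P^N_\cO$. Hence this locus has codimension at least two in each fiber, and an explicit rational curve avoids it (Section~\ref{sect:Curves}).

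The versality of $\GL_n\to\GL_n/\Gamma$ is classical; see~\cite{RT}. The construction in~(b) goes back to Lindel~\cite{Lin}, and versions for quasi-finite subschemes of relative curves appear in~\cite{GL} and~\cite[Sect.~2]{CF}. The extension in codimension two is the one used in~\cite{PSconst}; compare~\cite[Prop.~2.8]{CF}. To our knowledge, what is new is to perform these steps over $M$ and to use homogeneity to control the fibers over $R$.

\subsection{Results that we use}\label{sect:Inputs}
Apart from standard scheme theory and the structure theory of reductive group schemes in~\cite{SGA3}, the proof of Theorem~\ref{th:Main} relies on the following published results.

\begin{itemize}
\item[(A)] A flat homomorphism of Noetherian rings with geometrically regular fibers is a filtered colimit of smooth ones (Popescu; \cite[Tag~07GC]{Stacks}).
\item[(B)] Over a semilocal Dedekind domain, a generically trivial torsor under a reductive group scheme is trivial (Nisnevich, Guo; \cite[Thm.~1]{Guo}).
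\item[(C)] Let $\bH$ be a reductive group scheme over a regular local ring of dimension two. Every $\bH$-torsor over the punctured spectrum extends to the spectrum (\cite[thm.~6.13]{CTS}).
\item[(D)] The quotient of $\GL_n$ by a closed reductive subgroup scheme is affine over the base (\cite[Thms.~9.4.1, 9.7.5]{Alp}).
\item[(E)] Let $G$ be an absolutely almost simple, simply-connected group over a field $k$, and let $U_\pm$ be the unipotent radicals of two opposite proper parabolic $k$-subgroups. If $\Lambda\supset k$ is a complete discrete valuation ring with fraction field $K$, then $G(K)=G(\Lambda)\cdot\langle U_+(K),U_-(K)\rangle$ (\cite[fait~4.3(2), lemme~4.5(1)]{Gil}).
\end{itemize}

\subsection{Notation} The semilocal Dedekind domain $\cO$ is fixed and may be a field. Unlabeled products, affine spaces, and the groups $\GL_n$ are over $\cO$. Smooth morphisms are of finite type. The codimension of a point is the dimension of its local ring. Groups act on torsors on the right. If $\bH$ is an $S$-group scheme, an $\bH$-torsor over an $S$-scheme $T$ means an $\bH_T$-torsor.

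\section{The universal group scheme}\label{sect:Universal}
In this section we introduce the space $M$ and reduce Theorem~\ref{th:Family} to two statements about it.

Let $\bG_0$ be a split reductive $\cO$-group scheme. By~\cite[exp.~XXIV, thm.~1.3]{SGA3} we have $\Aut(\bG_0)=\bG_0^{\ad}\rtimes\Out(\bG_0)$, where $\Out(\bG_0)$ is a constant group, finite if $\bG_0$ is semisimple. Take a finite subgroup $\Sigma\subset\Out(\bG_0)$ and put $\Gamma:=\bG_0^{\ad}\rtimes\Sigma$. Being smooth and affine over a semilocal Dedekind domain, $\Gamma$ is a closed subgroup scheme of some $\GL_n$.

\begin{definition}\label{def:Universal}
The \emph{classifying space\/} and the \emph{universal group scheme\/} attached to these choices are
\[
M:=\GL_n/\Gamma\qquad\text{and}\qquad\bG_M:=\GL_n\times^\Gamma\bG_0\to M.
\]
\end{definition}

The space $M$ is an affine scheme: it is the quotient of $\GL_n/\bG_0^{\ad}$, which is affine by~(D), by a free action of $\Sigma$. The projection $\GL_n\to M$ is a $\Gamma$-torsor, so it is smooth and surjective, and $M$ is smooth over $\cO$. The group scheme $\bG_M$ is reductive and $\GL_n$-equivariant. In other words, for an $\cO$-scheme $T$, a point $c\in M(T)$, and $g\in\GL_n(T)$, left translation gives an isomorphism of $T$-group schemes
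\begin{equation}\label{eq:theta}
\theta_g\colon c^*\bG_M\xrightarrow{\ \sim\ }(gc)^*\bG_M,\qquad\text{and}\qquad\theta_1=\id,\quad\theta_{gh}=\theta_g\theta_h.
\end{equation}
These isomorphisms take the place of the usual equating of group schemes.

\begin{lemma}\label{lm:Embed}
Let $X$ be a smooth integral affine $\cO$-scheme, $\bx\subset X$ a finite set, and $\bG$ a reductive $X$-group scheme. After replacing $X$ with an affine neighborhood of $\bx$, there are a classifying space $M$ and a closed embedding $c\colon X\to M$ with $c^*\bG_M\simeq\bG$.
\end{lemma}
\begin{proof}
Let $\bG_0$ be the split group of the same type as $\bG$. We claim that $\bG\simeq\cT\times^\Gamma\bG_0$ for some $\Gamma$ as above and some $\Gamma$-torsor $\cT$. For semisimple $\bG$, take $\Gamma=\Aut(\bG_0)$ and $\cT=\Iso(\bG_0,\bG)$. In general, choose a connected component of the $\Out(\bG_0)$-torsor $\Iso(\bG_0,\bG)/\bG_0^{\ad}$. It is finite over the normal scheme $X$ by~\cite[exp.~X, cor.~5.14]{SGA3}. Let $\Sigma$ be its stabilizer and $\cT$ its preimage in $\Iso(\bG_0,\bG)$.

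After shrinking $X$ around $\bx$, the $\GL_n$-torsor $\cT\times^\Gamma\GL_n$ is trivial. This gives a $\Gamma$-equivariant morphism $\cT\to\GL_n$, and hence a morphism $c_0\colon X\to\GL_n/\Gamma$ pulling the universal group scheme back to $\bG$. Choose closed embeddings $X\to\A^r\to\GL_{r+1}$, the second one by unipotent matrices, and call their composition $u$. Then
\[
X\xrightarrow{(c_0,u)}(\GL_n/\Gamma)\times\GL_{r+1}=(\GL_n\times\GL_{r+1})/\Gamma\subset\GL_{n+r+1}/\Gamma
\]
is the required closed embedding.
\end{proof}

In the next two theorems $M$ is any classifying space. They are proved in Sections~\ref{sect:Descent} and~\ref{sect:Curves} respectively.

\begin{theorem}\label{th:Descent}
Let $X\subset M$ be an integral closed subscheme, smooth of positive relative dimension over $\cO$, and let $\cE$ be a generically trivial $\bG_M$-torsor over $X$. Let $\bx\subset X$ be a finite set of closed points and put $U:=\Spec\cO_{X,\bx}$. Then there are

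{\rm(a)} open subschemes $W_0\subset W\subset\P^1_M$ such that $W_0$ contains the infinity section;

{\rm(b)} a $\bG_M$-torsor $\cF$ over $W$ that is trivial over $W_0$;

{\rm(c)} an $M$-morphism $a\colon U\to W$ such that $a^*\cF\simeq\cE_U$.
\end{theorem}

\begin{theorem}\label{th:Curve}
Let $W_0$, $W$, and $\cF$ be as in {\rm(a)} and {\rm(b)}. Let $U$ be a semilocal affine $M$-scheme and let $a\colon U\to W$ be an $M$-morphism. Then there is a $(\bG_M)_U$-torsor over $\P^1_U$ that restricts to $a^*\cF$ on the zero section and is trivial in a Zariski neighborhood of the infinity section.
\end{theorem}

\begin{proof}[Derivation of Theorem~\ref{th:Family} from Theorems~\ref{th:Descent} and~\ref{th:Curve}]
The ring $R$ is regular, so it is a finite product of domains, which can be treated separately. Let $R$ be a domain. By~(A) and a limit argument, $\bG$ and $\cE$ are pulled back, along a morphism $\Spec R\to X$, from a reductive group scheme and a generically trivial torsor over a smooth integral affine $\cO$-scheme $X$. Composing with the zero section $X\to X\times\A^1$, we make the relative dimension positive.

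Choose a finite set $\bx$ of closed points of $X$ such that the image of each closed point of $\Spec R$ specializes to a point of $\bx$. Then $\Spec R\to X$ factors through $U:=\Spec\cO_{X,\bx}$. By Lemma~\ref{lm:Embed} we may assume that $X$ is closed in a classifying space $M$ and that the group scheme is the restriction of $\bG_M$. Theorems~\ref{th:Descent} and~\ref{th:Curve} now produce a torsor over $\P^1_U$, and its pullback to $\P^1_R$ has the required properties.
\end{proof}

\section{Passing to the classifying space: Proof of Theorem~\ref{th:Descent}}\label{sect:Descent}

\subsection{Translating the torsor}
The semilocal ring of $X$ at the generic points of all its $\cO$-fibers is a Dedekind domain. By~(B), the torsor $\cE$ is trivial over it. Hence $\cE$ is trivial away from the zero locus of a function $f$ on $X$ that does not vanish identically on any component of any $\cO$-fiber.

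Put $\widetilde X:=\GL_n\times X$, let $\pr\colon\widetilde X\to X$ be the projection, and write $f$ also for $\pr^*f$. We regard $\widetilde X$ as an $M$-scheme via
\[
\mu\colon\widetilde X\to M,\qquad(g,x)\mapsto gx,
\]
and identify $X$ with the closed $M$-subscheme $1\times X$. By~\eqref{eq:theta}, $\widetilde\cE:=\pr^*\cE$ is a $\bG_M$-torsor over the $M$-scheme $\widetilde X$. It restricts to $\cE$ on $X$ and is trivial where $f\ne0$.

The morphism $\GL_n\times M\to M\times M$, $(g,m)\mapsto(gm,m)$, is smooth, since its pullback to the cover $\GL_n\times\GL_n$ is a projection with fiber $\Gamma$. So its base change $(\mu,\pr)\colon\widetilde X\to M\times X$ is smooth. It follows that $\mu$ is smooth of some relative dimension $e\ge1$, and that $f$ does not vanish identically on any component of any fiber of $\mu$.

\subsection{Cutting down to a curve}
\begin{lemma}\label{lm:Parameters}
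Let $f$ be a nonzero element of a regular local ring of dimension $e\ge1$. There is a regular system of parameters $h_1,\ldots,h_e$ such that $f\notin(h_1,\ldots,h_{e-1})$.
\end{lemma}
\begin{proof}
The case $e=1$ is clear. If $e\ge2$, let $u,v$ be part of a regular system of parameters. The regular parameters $u+v^j$, $j\ge1$, generate pairwise distinct prime ideals of height one, and only finitely many of these contain $f$. Choose $h_1=u+v^j$ not dividing $f$, and apply induction to the quotient by $h_1$.
\end{proof}

For $x\in\bx$, the fiber $\widetilde X_x:=\mu^{-1}(x)$ is closed in the affine scheme $\widetilde X$. Since $X\to M$ is a closed embedding, the scheme $X\cap\widetilde X_x$ is the $k(x)$-rational point $x$. Let $\fm_x$ be the ideal of this point in the coordinate ring of $\widetilde X_x$. By the Chinese Remainder Theorem, the ideal of $X$ in $\widetilde X$ maps onto $\prod_{x\in\bx}\fm_x$. Thus there are functions $h_1,\ldots,h_e$ on $\widetilde X$ that vanish on $X$ and satisfy the conclusion of Lemma~\ref{lm:Parameters} in the local ring of $\widetilde X_x$ at $x$, for every $x\in\bx$. Put $h:=h_e$ and
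\[
C:=\{h_1=\dots=h_{e-1}=0\}\subset\widetilde X,\qquad Y:=\{fh^2=0\}\subset C.
\]
Then $X\subset Y$, and $\widetilde\cE$ is trivial over $C-Y$. At each $x\in\bx$, the scheme $C$ is smooth of relative dimension one over $M$, the function $h$ is a uniformizer of the fiber $C_x$, and $Y$ is quasi-finite over $M$.

We will now shrink $C$ around $\bx$ several times, each time intersecting $Y$ with the new $C$. The morphism $U\to\widetilde X$ always factors through $C$. To begin with, we arrange that $C$ is affine and smooth over $M$ and that $Y$ is quasi-finite over $M$.

\subsection{Descending to the projective line}
By Zariski's Main Theorem, $Y$ is open in a finite $M$-scheme $\overline Y$, which is affine. The fibers $\overline Y_x$, $x\in\bx$, are disjoint Artinian closed subschemes of $\overline Y$. So there is a function $\overline w$ on $\overline Y$ that, for each $x\in\bx$, equals $h$ on the connected component of $x$ in $\overline Y_x$ and equals $1$ on the other components. Extend $\overline w|_Y$ to a function $w$ on $C$. These functions define $M$-morphisms
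\[
\phi\colon C\to\A^1_M\subset\P^1_M\qquad\text{and}\qquad\overline\phi\colon\overline Y\to\A^1_M\subset\P^1_M
\]
that agree on $Y$, and $\overline\phi\colon\overline Y\to\P^1_M$ is finite. For $x\in\bx$ we have the following.

(i) The morphism $\phi$ is \'etale at $x$, because $w\equiv h\pmod{h^2}$ in the local ring of $C_x$ at $x$.

(ii) The scheme-theoretic fiber of $\overline\phi$ over $\phi(x)=(x,0)$ is the single point $x=\Spec k(x)$.

Let $C'\subset C$ be the \'etale locus of $\phi$. Remove from $\P^1_M$ the closed set $\overline\phi(\overline Y-(Y\cap C'))$ and the support of the cokernel of $\cO_{\P^1_M}\to\overline\phi_*\cO_{\overline Y}$. By~(i), (ii), and Nakayama's lemma, the remaining open set $\Omega$ contains $\phi(\bx)$. Replace $C$ with $C'\cap\phi^{-1}(\Omega)$. Now $Y=\overline\phi{}^{-1}(\Omega)$, and $\phi\colon C\to\Omega$ is \'etale and maps $Y$ isomorphically onto a closed subscheme $Y'\subset\Omega$. Being a section of the \'etale morphism $\phi^{-1}(Y')\to Y'$, the scheme $Y$ is open in $\phi^{-1}(Y')$. After deleting the closed set $\phi^{-1}(Y')-Y$ from $C$, we have $\phi^{-1}(Y')=Y$.

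Put $W_0:=\P^1_M-\overline\phi(\overline Y)$ and $W:=W_0\cup\Omega$. Then $W_0$ contains the infinity section and $W-W_0=Y'$. In the Cartesian square
\[
\begin{CD}
C-Y @>>> C\\
@VVV @VV\phi V\\
W_0 @>>> W
\end{CD}
\]
the morphism $\phi$ is \'etale and is an isomorphism over $Y'$. Torsors can be glued in such a square (cf.~\cite[prop.~2.6]{CTO}). Indeed, $C\times_WC$ is the union of two open subschemes, the diagonal and $(C-Y)\times_{W_0}(C-Y)$. Hence a trivialization of $\widetilde\cE_{C-Y}$ defines a descent datum, for the \'etale cover $C\sqcup W_0\to W$, on the torsor that is $\widetilde\cE_C$ over $C$ and trivial over $W_0$. We get a $\bG_M$-torsor $\cF$ over $W$, trivial over $W_0$, with $\phi^*\cF\simeq\widetilde\cE_C$. Taking for $a$ the composition $U\to C\to W$ proves Theorem~\ref{th:Descent}.\qed

\section{Rational curves: Proof of Theorem~\ref{th:Curve}}\label{sect:Curves}

\subsection{Extending torsors in codimension two}
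We need the extension argument of~\cite{PSconst} in a form that involves no choices.

\begin{lemma}\label{lm:Extend}
Consider a regular Noetherian scheme $S$, a reductive $S$-group scheme $\bH$, dense open subschemes $S_0\subset S_1\subset S$, and an $\bH$-torsor $\cH$ over $S_1$ with a section over $S_0$. To these data one can attach a closed subset $Z\subset S-S_1$, depending only on their isomorphism class, so that

{\rm(i)} $\cH$ extends to an $\bH$-torsor over $S-Z$;

{\rm(ii)} the formation of $Z$ commutes with pullback along smooth morphisms $S'\to S$;

{\rm(iii)} every point of $Z$ has codimension at least three in $S$.
\end{lemma}
\begin{proof}
Let $D$ be the closure of $S_1-S_0$ in $S$. Since $S_1\cap(S-D)=S_0$, the given section glues $\cH$ with the trivial torsor over $S-D$ to a torsor $\cH_2$ over $S_2:=S_1\cup(S-D)$. The set $S-S_2=D-S_1$ is nowhere dense in $D$, which is nowhere dense in $S$. So it has codimension at least two.

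Let $\pi\colon\cH_2\to S$ be the structure morphism and let $\overline\cH$ be the relative spectrum of $\pi_*\cO_{\cH_2}$ over $S$. Its formation commutes with flat base change. In particular, since $\bH$ is flat over $S$, the action of $\bH$ extends to $\overline\cH$. Define $S-Z$ to be the largest open subscheme over which $\overline\cH$ is an $\bH$-torsor. It contains $S_2$, because $\cH_2$ is affine over $S_2$. This gives~(i).

A smooth morphism is open and flat, so it is compatible with the formation of $D$ and of $\overline\cH$. Moreover, being a torsor can be checked after a smooth surjective base change. This gives~(ii).

Let $z\in S-S_2$ have codimension two. By~(C) and spreading out, there are a neighborhood $S_z$ of $z$ and a torsor $\cH'$ over $S_z$ that agrees with $\cH_2$ over $S_z\cap S_2$. The scheme $\cH'$ is affine and smooth over $S_z$. Hence it is normal, and the preimage of $S_z-S_2$ has codimension at least two in it. Functions on $\cH'$ therefore extend uniquely across this preimage, which means that $\cH'\simeq\overline\cH|_{S_z}$. Thus $z\notin Z$, proving~(iii).
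\end{proof}

\subsection{Using homogeneity}
Let $W_0$, $W$, and $\cF$ be as in Theorem~\ref{th:Curve}, and fix a section of $\cF$ over $W_0$. Put $N:=n^2+2$ and consider the open subschemes
\[
Q:=\GL_n\times(\A^2-0)\subset\A^N\subset\P^N_\cO.
\]
For a smooth $\cO$-scheme $T$ and a point $c\in M(T)$, define
\[
\rho_c\colon Q\times T\to\P^1_M,\qquad(g,u,v;\tau)\mapsto\bigl(g\,c(\tau),[u:v]\bigr),
\]
where $[1:0]$ is the point at infinity. By~\eqref{eq:theta}, the pullback of $\bG_M$ along $\rho_c$ is identified with the pullback of the $T$-group scheme $c^*\bG_M$, and so it extends to $\P^N_T$. The open set $\rho_c^{-1}(W_0)$ contains the section $(g,u,v)=(1,1,0)$, so it is dense in $\P^N_T$. Thus Lemma~\ref{lm:Extend} applies to
\[
S=\P^N_T,\quad\bH=(c^*\bG_M)_S,\quad S_0=\rho_c^{-1}(W_0),\quad S_1=\rho_c^{-1}(W),\quad\cH=\rho_c^*\cF.
\]
Denote the resulting closed subset by $Z_c\subset\P^N_T$. The case we need is $T=M$, $c=\id$.

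\begin{proposition}\label{pr:Fibers}
The set $Z_{\id}$ has codimension at least two in every fiber of $\P^N_M\to M$.
\end{proposition}
\begin{proof}
Call $c\in M(T)$ \emph{good\/} if $Z_c$ has codimension at least two in every fiber of $\P^N_T\to T$. We make three observations.

(1) The base point $o\in M(\cO)$ is good. This follows from Lemma~\ref{lm:Extend}(iii), because $\dim\cO\le1$.

(2) Let $p\colon T'\to T$ be smooth. If $c$ is good, then so is $c\circ p$, and the converse holds if $p$ is surjective. Indeed, $Z_{c\circ p}$ is the preimage of $Z_c$ by Lemma~\ref{lm:Extend}(ii).

(3) If $c$ is good and $h\in\GL_n(T)$, then $hc$ is good. Indeed, the map $(g,u,v)\mapsto(gh,u,v)$ is linear, so it extends to a $T$-automorphism $r$ of $\P^N_T$, and $\rho_{hc}=\rho_c\circ r$. Identify $c^*\bG_M$ with $(hc)^*\bG_M$ by $\theta_h$. Since $\theta_{gh}=\theta_g\theta_h$, the data attached to $hc$ become the pullback under $r$ of the data attached to $c$. Hence $Z_{hc}=r^{-1}(Z_c)$.

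By~(1) and~(2), the constant morphism $o\colon\GL_n\to M$ is good. Its translate by the tautological point of $\GL_n(\GL_n)$ is the projection $p\colon\GL_n\to M$, which is therefore good by~(3). As $p$ is smooth and surjective, (2) shows that $\id$ is good.
\end{proof}

\subsection{Avoiding a subset of codimension two}
\begin{lemma}\label{lm:Curve}
Let $A$ be a semilocal ring and let $Z\subset\P^N_A$ be a closed subset of codimension at least two in every closed fiber. For any sections $\alpha,\beta$ of $\P^N_A-Z$ over $A$, there is an $A$-morphism $\gamma\colon\P^1_A\to\P^N_A-Z$ with $\gamma(0)=\alpha$ and $\gamma(\infty)=\beta$.
\end{lemma}
\begin{proof}
Represent $\alpha$ and $\beta$ by unimodular vectors in $A^{N+1}$. Suppose first that $A=k$ is a field. The projection from $\alpha$ maps $Z$ onto a proper closed subset of $\P^{N-1}_k$. So there is a nonzero form $F$ of positive degree that vanishes on $Z$ and satisfies $F(y+\lambda\alpha)=F(y)$ identically. Since $k[t]$ is an infinite domain, there is $y(t)\in k[t]^{N+1}$ with $F(y(t))\ne0$. Adding $t^m\beta$ with $m$ large, we may assume that the leading coefficient of $y(t)$ is $\beta$. Let $\psi(t)$ be the monic polynomial proportional to $tF(y(t))$, and put
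\[
\gamma(t):=\alpha+\psi(t)y(t).
\]
This polynomial has positive degree, constant term $\alpha$, and leading coefficient $\beta$. Let $\lambda\in\bar k$. If $\psi(\lambda)=0$, then $\gamma(\lambda)=\alpha$. Otherwise $F(\gamma(\lambda))=\psi(\lambda)^{\deg F}F(y(\lambda))\ne0$. Thus $\gamma$ defines the required morphism.

In general, take such a polynomial over the residue field of each maximal ideal. After substituting suitable powers of $t$ for $t$, they all have the same degree $d\ge1$. By the Chinese Remainder Theorem they are the reductions of a polynomial $\gamma(t)=\alpha+\dots+\beta t^d\in A[t]^{N+1}$. The set of points of $\P^1_A$ where the homogenization of $\gamma$ vanishes or takes a value in $Z$ is closed and misses the closed fibers. It is empty because $\P^1_A$ is proper over $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Curve}}
Extend $\rho_{\id}^*\cF$ to $\P^N_M-Z_{\id}$ by Lemma~\ref{lm:Extend}(i), and base change along $U\to M$. We obtain a $(\bG_M)_U$-torsor $\cH$ over $\P^N_U-Z$, where $Z$ has codimension at least two in every fiber by Proposition~\ref{pr:Fibers}.

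Since $U$ is semilocal, $a=[u:v]$ for a unimodular pair $(u,v)$ of functions on $U$. Consider the $U$-points $\alpha:=(1,u,v)$ and $\beta:=(1,1,0)$ of $Q$. The morphism $\rho_{\id}$ sends $\alpha$ to $a$ and sends $\beta$ into $W_0$. Hence both avoid $Z$, we have $\alpha^*\cH\simeq a^*\cF$, and $\cH$ is trivial in a neighborhood of $\beta$. If $\gamma$ is given by Lemma~\ref{lm:Curve}, then $\gamma^*\cH$ is the required torsor.\qed

\section{Torsors over the projective line and the end of the proof}\label{sect:Line}
It remains to prove Theorem~\ref{th:Line}. Only here do we use that $\bG$ is simply-connected and isotropic.

\subsection{Rigidity} The following lemma is well known; see, for example, \cite[Lm.~8.3]{Ces}.

\begin{lemma}\label{lm:Rigid}
Let $\bG$ be a reductive group scheme over a Noetherian semilocal ring $A$. If a $\bG$-torsor $\cH$ over $\P^1_A$ is trivial over each closed fiber and over the infinity section, then it is trivial.
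\end{lemma}
\begin{proof}
Let $\fr$ be the Jacobson radical of $A$ and $\widehat A$ the $\fr$-adic completion. By assumption $\cH$ has a section modulo $\fr$. The obstruction to lifting a section modulo $\fr^m$ to a section modulo $\fr^{m+1}$ lies in
\[
H^1\bigl(\P^1_{A/\fr},\,\cO_{\P^1}\otimes_A\Lie\bG\otimes_A\fr^m/\fr^{m+1}\bigr)=0.
\]
A compatible system of sections is algebraizable by~\cite[thm.~5.4.1]{EGA3}, so $\cH$ is trivial over $\P^1_{\widehat A}$. Put $T:=\Spec H^0(\cH,\cO_\cH)$. The formation of $T$ commutes with flat base change, so the natural morphism $\cH\to\P^1_A\times_AT$ becomes an isomorphism over $\widehat A$. By faithful flatness it is an isomorphism. A section of $\cH$ at infinity gives an $A$-point of $T$, and hence a section over $\P^1_A$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Line}}
We may assume that $\Spec A$ is connected. Let $\bP_+$ be a strictly proper parabolic subgroup scheme. Since the base is affine, it has an opposite $\bP_-$, and the unipotent radicals $\bU_\pm$ are isomorphic as schemes to vector bundles, hence to affine spaces over $A$ (see~\cite[exp.~XXVI, 2.1--2.5, 4.3.5]{SGA3}). For an $A$-algebra $B$, let $E(B)\subset\bG(B)$ be the subgroup generated by $\bU_+(B)$ and $\bU_-(B)$.

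By~\cite[exp.~XXIV, prop.~5.10]{SGA3}, $\bG$ is a product of Weil restrictions of simply-connected group schemes $\bG_i$, with absolutely almost simple fibers, from connected finite \'etale covers of $\Spec A$. Parabolic subgroups of a product are products, so by \'etale descent $\bP_\pm$ decompose accordingly. Their factors are proper in every fiber of $\bG_i$, since otherwise $\bP_+$ would contain the Weil restriction of $\bG_i$. Let $\Lambda$ be a complete discrete valuation ring containing a residue field of $A$, and let $K$ be its fraction field. Finite \'etale $\Lambda$-algebras are products of complete discrete valuation rings, so~(E), applied to each factor, gives
\begin{equation}\label{eq:KT}
\bG(K)=\bG(\Lambda)E(K).
\end{equation}

Let $\cG$ be the given torsor. The complement of a neighborhood of the infinity section is proper and affine, hence finite, over $A$. So there is a monic polynomial $q\in A[t]$ such that $\cG$ has a section $\sigma$ over $B:=A[t,1/q]$. We will modify $\sigma$ so that its restriction to each closed fiber extends to the whole affine line.

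Let $k$ be the residue field of a maximal ideal of $A$, and put $B_k:=k[t,1/q]$. For a zero $v\in\A^1_k$ of $q$, let $\Lambda_v$ be the completed local ring of $\A^1_k$ at $v$ and let $K_v$ be its fraction field. By~(B), $\cG$ has a section over $\Lambda_v$. Comparing it with $\sigma$ and using~\eqref{eq:KT}, we find elements $u_{1,v},\ldots,u_{l,v}$, lying alternately in $\bU_+(K_v)$ and in $\bU_-(K_v)$, such that
\[
\sigma u_{1,v}\cdots u_{l,v}\in\cG(\Lambda_v).
\]
Appending identity elements, we take $l$ to be the same for all $v$. The displayed condition is open in the $u_{i,v}$, because $\cG(\Lambda_v)$ is open in $\cG(K_v)$. The ring $B_k$ is dense in $\prod_vK_v$ and the $\bU_\pm$ are affine spaces. Therefore there is $\varepsilon_k\in E(B_k)$ such that $\sigma\varepsilon_k\in\cG(\Lambda_v)$ for all $v$. Since $\cG$ is affine over its base, $\sigma\varepsilon_k$ extends to a section over $\A^1_k$.

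The homomorphism $B\to\prod_kB_k$ is surjective. Hence so are $\bU_\pm(B)\to\prod_k\bU_\pm(B_k)$ and $E(B)\to\prod_kE(B_k)$. Choose $\varepsilon\in E(B)$ lifting all the $\varepsilon_k$. Use the section $\sigma\varepsilon$ to glue $\cG|_{\A^1_A}$ with the trivial torsor over $\P^1_A-\{q=0\}$. The resulting torsor over $\P^1_A$ is trivial at infinity, and $\sigma\varepsilon$ extends to a section of it over each closed fiber $\P^1_k$. By Lemma~\ref{lm:Rigid} this torsor is trivial, and so is its restriction $\cG|_{\A^1_A}$. This proves Theorem~\ref{th:Line}, and with it Theorem~\ref{th:Main}.\qed

\end{document}
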